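\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Automatic continuity for actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An action of a completely metrizable group on a simplicial tree with no fixed vertex and no fixed end is shown to be
  continuous on the minimal invariant subtree.  Consequently, if such a group is a non-trivial amalgam \( A *_{C} B \),
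  then \( A \), \( B \) and \( C \) are open.  This proves a conjecture of Rosendal and extends Slutsky's theorem on
  free products.  We also show that an action on a hyperbolic space satisfying the Bestvina--Fujiwara condition is
  bounded on a neighbourhood of the identity.  Both results hold for all \v{C}ech-complete groups.
\end{abstract}

\maketitle

\section{Introduction and background}
\label{sec:introduction}

A recurring theme in automatic continuity is that free constructions leave no room for a non-discrete complete group
topology.  The prototype is the theorem of R.~M.~Dudley \cite{Dud61} that every homomorphism from a completely
metrizable or locally compact group to a free group has an open kernel.  S.~A.~Morris and P.~Nickolas \cite{MN76} passed
from free groups to free products for locally compact domains, and K.~Slutsky \cite{Slu13} did so for completely
metrizable ones.

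\begin{theorem}[Slutsky]
  \label{thm:slutsky}
  Let \( \phi \) be a homomorphism of a completely metrizable group to a free product.  Either the kernel of \( \phi \)
  is open, or its image can be conjugated into a free factor.
\end{theorem}

In the language of Bass--Serre theory, this is a statement about actions on trees with trivial edge stabilizers.  For
locally compact groups no restriction on edge stabilizers is needed: R.~Alperin \cite{Alp82} showed that if such a group
is an amalgam \( A *_{C} B \) which is \emph{non-trivial}, meaning \( A \ne C \ne B \), then the three subgroups are
open.  C.~Rosendal \cite{Ros11} obtained the same conclusion for a class of completely metrizable groups, and
conjectured that it holds for all of them \cite[Conjecture 1.6]{Ros11}.

\begin{theorem}[Rosendal]
  \label{thm:rosendal}
  Let \( G \) be a completely metrizable group in which the elements generating a finite or non-discrete subgroup form a
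  somewhere dense set.  In every non-trivial splitting \( G = A *_{C} B \) the subgroups \( A \), \( B \), \( C \) are
  open.
\end{theorem}

\begin{conjecture}[Rosendal]
  \label{conj:rosendal}
  The conclusion of Theorem \ref{thm:rosendal} holds for every completely metrizable group.
\end{conjecture}

Later O.~Bogopolski and S.~M.~Corson \cite{BC22} extended Theorem \ref{thm:slutsky} by putting a hypothesis on the
action rather than on the domain.  We quote their result for the two classes of domains discussed above.

\begin{theorem}[Bogopolski--Corson]
  \label{thm:bogopolski-corson}
  Let \( G \) be completely metrizable or locally compact, let \( \Gamma \) act acylindrically on a hyperbolic space,
  and let \( \phi : G \to \Gamma \) be a homomorphism.  Either all elements of \( \phi(G) \) are elliptic, or some open
  normal subgroup of \( G \) has finite image.
\end{theorem}

Acylindricity is a strong restriction on an amalgam.  For instance, Theorem \ref{thm:bogopolski-corson} gives no
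information about homomorphisms onto a simple amalgam such as \( \mathrm{PSL}_{2}(\mathbb{Q}_{p}) \).  Table
\ref{table:summary} shows the state of the problem.

\begin{table}[ht]
  \centering
  \begin{tabular}{lcc}
    \toprule
    Target & \( G \) locally compact & \( G \) completely metrizable \\
    \midrule
    free group & Dudley 1961 & Dudley 1961 \\
    free product & Morris--Nickolas 1976 & Slutsky 2013 \\
    group with an acylindrical action & Bogopolski--Corson 2022 & Bogopolski--Corson 2022 \\
    arbitrary action on a tree & Alperin 1982 & conjectured by Rosendal 2011 \\
    \bottomrule
  \end{tabular}
  \medskip
  \caption{Earlier work on abstract homomorphisms and actions of a topological group \( G \).}
  \label{table:summary}
\end{table}

The purpose of this paper is to settle the last entry.  We work with \v{C}ech-complete groups, a class that contains
both the completely metrizable and the locally compact groups.  Trees are simplicial, of arbitrary cardinality, and
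actions on them are without inversions, as can always be arranged by subdividing.  No action is assumed to be continuous
or measurable.

\begin{theorem}
  \label{thm:main}
  Let a \v{C}ech-complete group \( G \) act on a tree.  If \( G \) fixes no vertex and no end, then every vertex of the
  minimal \( G \)-invariant subtree has an open stabilizer.
\end{theorem}

The examples in \cite[Section 3.1]{Ros11} show that one has to exclude fixed vertices and ends, and the theorem is false
for \( \mathbb{R} \)-trees (Remark \ref{rem:sharp}).  Conjecture \ref{conj:rosendal} and Theorem \ref{thm:slutsky} are
contained in the following consequence.

\begin{corollary}
  \label{cor:main}
  Let \( G \) be a \v{C}ech-complete group.
  \begin{enumerate}[(i)]
  \item\label{item:amalgam} If \( G = A *_{C} B \) is a non-trivial amalgam, then \( A \), \( B \) and \( C \) are open.
    If \( G \) is an HNN extension of \( A \) in which both associated subgroups are proper in \( A \), then \( A \) and
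    the associated subgroups are open.
  \item\label{item:amplitude} The translation length function of every action of \( G \) on a tree is locally constant.
  \item\label{item:free-product} A homomorphism from \( G \) to a free product has an open kernel or an image conjugate
    into a factor.
  \end{enumerate}
\end{corollary}

Our second theorem removes acylindricity from Theorem \ref{thm:bogopolski-corson}.  Two loxodromic isometries in \( G \)
will be called \emph{incompatible} if the \( G \)-translates of the axis of one have uniformly bounded overlap with the
axis of the other (Definition \ref{def:incompatible}).  The existence of such a pair is the condition that M.~Bestvina
and K.~Fujiwara \cite{BF02} use to construct quasimorphisms.

\begin{theorem}
  \label{thm:hyperbolic}
  Let a \v{C}ech-complete group \( G \) act by isometries on a Gromov hyperbolic space.  If \( G \) contains two
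  incompatible loxodromic elements, then some neighbourhood of the identity in \( G \) has bounded orbits.
\end{theorem}

Theorem \ref{thm:bogopolski-corson} follows from it, for all \v{C}ech-complete groups (Remark \ref{rem:acylindrical}).
Theorem \ref{thm:main} does not, since in a group such as \( \mathrm{PSL}_{2}(\mathbb{Q}_{p}) \) there are no
incompatible pairs.

\medskip

Like the earlier work on completely metrizable groups, our proofs rest on Dudley's method, an idea already present in
\cite{Hig52}.  Let us describe what has to be added to it.  Completeness allows one to solve infinite systems
\[ x_{m} = u_{m}(x_{m+1}), \qquad m \ge 1, \]
provided that \( u_{m}(e) \) approaches the identity quickly enough.  If every \( u_{m} \) strictly increases an
integer-valued length, such a solution is an infinite descent.  Dudley takes \( u(z) = s z^{n} \).  On a tree this fails
because a long elliptic element may have a short power, and such elements can occur in every direction.  As in
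\cite{Slu13}, the task is to understand the elements on which growth fails and to keep the solution away from them.  We
fix a hyperbolic element \( g \) and use
\[ u(z) = b^{-1} s\, (zg^{-1})^{n} (zg)^{n} z\, b, \]
where \( b \) is fixed, \( s \) is close to the identity but long, and \( n \) is proportional to the length of \( s \).
Because translation lengths are integers, \( u \) increases the length of every \( z \) outside a set \( \cT \) of
elements located far out along the axis of \( g \).  We then exhibit a set \( \cS \), disjoint from \( \cT \), such that
all our maps \( u \) send \( \cT \cup \cS \) into \( \cS \).  A solution of the system can therefore visit \( \cT \) at
most once, and the descent goes through.

Section \ref{sec:systems} contains the lemma on solving systems and the case of a line.  Section \ref{sec:calculations}
studies the word \( (zg^{-1})^{n}(zg)^{n}z \), and Section \ref{sec:trees} proves Theorem \ref{thm:main} and Corollary
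\ref{cor:main}.  Theorem \ref{thm:hyperbolic} is proved in Section \ref{sec:hyperbolic}.

\section{Infinite systems of equations}
\label{sec:systems}

Topological groups are Hausdorff, and \( e \) denotes the identity.  A Tychonoff space is \emph{\v{C}ech-complete} if it
has a sequence of open covers \( (\cO_{m}) \) with the following property: a family of closed sets with the finite
intersection property has non-empty intersection whenever, for each \( m \), one of its members is contained in an
element of \( \cO_{m} \) (see \cite[Theorem 3.9.2]{Eng89}).  We may assume that \( \cO_{m+1} \) refines \( \cO_{m} \).
In a complete metric space one takes the balls of radius \( 1/m \), and in a locally compact space the relatively
compact open sets.  \v{C}ech-complete spaces satisfy the Baire category theorem \cite[Theorem 3.9.3]{Eng89}.

The next lemma is Dudley's construction in the form we need.

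\begin{lemma}
  \label{lem:systems}
  Let \( G \) be a \v{C}ech-complete group and let \( \cU \) be a family of continuous maps \( G \to G \).  Suppose that
  every neighbourhood of \( e \) contains \( u(e) \) for some \( u \in \cU \).  Then there are \( u_{m} \in \cU \) and
  \( x_{m} \in G \) such that \( x_{m} = u_{m}(x_{m+1}) \) for all \( m \ge 1 \).
\end{lemma}

\begin{proof}
  We choose open neighbourhoods \( V_{m} \) of \( e \) and maps \( u_{m} \in \cU \) by recursion.  Write
  \( u_{j,m} = u_{j} \circ \dots \circ u_{m-1} \) for \( j < m \), and \( u_{m,m} = \mathrm{id} \).  We require that
  \begin{enumerate}[(i)]
  \item for each \( j \le m \) the closure of \( u_{j,m}(V_{m}) \) lies in an element of \( \cO_{m} \);
  \item \( u_{m}(V_{m+1}) \subseteq V_{m} \).
  \end{enumerate}
  Any sufficiently small \( V_{1} \) will do.  Given \( V_{m} \), pick \( u_{m} \) with \( u_{m}(e) \in V_{m} \); by
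  continuity and regularity, any sufficiently small \( V_{m+1} \) then satisfies both requirements.

  Put \( x_{j,n} = u_{j,n}(e) \).  By (ii), \( x_{j,n} \in u_{j,m}(V_{m}) \) whenever \( j \le m \le n \).  Fix a
  non-principal ultrafilter \( \omega \) on \( \mathbb{N} \).  For each \( j \) the closures of the sets
  \( \{ x_{j,n} : n \in I,\ n \ge j \} \), \( I \in \omega \), have the finite intersection property, so by (i) they
  have a common point \( x_{j} \).  This point is the limit of \( x_{j,n} \) along \( \omega \).  Passing to the limit
  in \( x_{j,n} = u_{j}(x_{j+1,n}) \) gives \( x_{j} = u_{j}(x_{j+1}) \).
\end{proof}

For completely metrizable groups the following is \cite[Theorem 3.2]{Ros11}, and the proof is essentially Rosendal's.

\begin{lemma}
  \label{lem:line}
  Let a \v{C}ech-complete group \( G \) act by isometries on \( \mathbb{Z} \).  If some \( g \in G \) acts as a non-zero
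  translation, then the kernel of the action is open.  In particular, every homomorphism \( G \to \mathbb{Z} \) has an
  open kernel.
\end{lemma}

\begin{proof}
  Suppose the kernel is not open.  If \( t \) acts as a reflection, then \( tgt^{-1}g^{-1} \) acts as a non-zero
  translation, so every neighbourhood of \( e \) contains a non-zero translation.  Let \( \tau(s) \) denote the signed
  amount by which a translation \( s \) moves points.  Apply Lemma \ref{lem:systems} to the maps
  \( z \mapsto s z^{2|\tau(s)|+2} \), where \( s \) ranges over the non-zero translations.  The exponents are even, so
  all \( x_{m} \) are translations, and
  \[ \tau(x_{m}) = \tau(s_{m}) + \bigl(2|\tau(s_{m})|+2\bigr)\tau(x_{m+1}). \]
  Whether or not \( \tau(x_{m+1}) \) vanishes, this gives \( |\tau(x_{m})| > |\tau(x_{m+1})| \).  That cannot hold for
  all \( m \).
\end{proof}

\section{Calculations in trees}
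\label{sec:calculations}

In this section \( G \) is an abstract group acting on a tree \( X \), which we identify with its set of vertices.  The
basic facts that we recall can be found in \cite{Ser80} and \cite{CM87}.  For \( y \in G \) let
\( \ell(y) = \min_{p} d(p,yp) \) be the translation length, and let \( X_{y} \) be the subtree on which the minimum is
attained.  It is the set of fixed vertices if \( y \) is elliptic and the axis if \( y \) is hyperbolic.  If \( q \) is
the projection of \( p \) to \( X_{y} \), then the geodesic \( [p,yp] \) is the concatenation of \( [p,q] \),
\( [q,yq] \) and \( [yq,yp] \), whence
\begin{equation}
  \label{eq:displacement}
  d(p,yp) = \ell(y) + 2\,d(p,X_{y}).
\end{equation}
For \( n \ge 1 \) we have \( \ell(y^{n}) = n\ell(y) \) and \( X_{y} \subseteq X_{y^{n}} \), with equality if \( y \) is
hyperbolic.

A \emph{half-tree} \( H \) is one of the two components left after deleting an edge; the other one is its complement
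\( H^{c} \).  The endpoint \( h \) of the deleted edge that lies in \( H \) is the \emph{root} of \( H \).  Every
geodesic from \( H \) to \( H^{c} \) passes through \( h \), so
\begin{equation}
  \label{eq:deep}
  p \in H \quad\text{and}\quad d(p,q) \le d(p,h) \qquad\text{imply}\qquad q \in H.
\end{equation}

\begin{lemma}
  \label{lem:half-trees}
  Let \( H \) be a half-tree with root \( h \), and let \( y \in G \).
  \begin{enumerate}[(i)]
  \item\label{item:inside} If \( X_{y} \subseteq H \), then \( yH^{c} \subseteq H \) and
    \( \langle y \rangle h \subseteq H \).
  \item\label{item:positive} If \( yh \in H \), then either \( \langle y \rangle h \subseteq H \), or else \( y \) is
    hyperbolic, \( h \) lies on its axis and \( yH \subseteq H \).
  \item\label{item:meets} If \( yH \cap H \ne \varnothing \), then \( yh \in H \) or \( y^{-1}h \in H \).
  \end{enumerate}
\end{lemma}

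\begin{proof}
  Observe first that \( \langle y \rangle h \subseteq H \) in two situations.  If \( y \) fixes some \( p \in H \), this
  follows from \eqref{eq:deep}.  If \( y \) is hyperbolic with axis in \( H \), then all vertices of \( H^{c} \) have
  the same projection to the axis as \( h \), while \( y^{n}h \) has a different one for \( n \ne 0 \).

  \eqref{item:inside} The second claim has just been proved.  For \( p \in H^{c} \) the geodesic \( [p,yp] \) meets
  \( X_{y} \), so it enters \( H \), and it cannot leave \( H \) again.

  \eqref{item:positive} By \eqref{item:inside} applied to \( H^{c} \), the tree \( X_{y} \) meets \( H \).  If we are
  not in one of the two situations above, \( y \) is hyperbolic and its axis contains the deleted edge.  Since
  \( yh \in H \), it translates this edge into \( H \), and so \( yH \subseteq H \).

  \eqref{item:meets} Let \( p \in yH \cap H \) and suppose \( yh \notin H \).  The geodesic \( [yh,p] \) lies in
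  \( yH \) and enters \( H \) through \( h \).  Hence \( h \in yH \).
\end{proof}

For the rest of the section we fix a hyperbolic element \( g \) with axis \( L \) and a vertex \( v \in L \).  Put
\( |y| = d(v,yv) \) and \( k = \ell(g) = |g| \).  By \eqref{eq:displacement},
\begin{equation}
  \label{eq:powers}
  n\ell(y) \le |y^{n}| \le n\ell(y) + |y| \qquad (y \in G,\ n \ge 1).
\end{equation}
For \( z \in G \) and \( n \ge 1 \) define
\[ z_{-} = zg^{-1}, \qquad z_{+} = zg, \qquad \lambda(z) = \ell(z_{-}) + \ell(z_{+}), \qquad
   w_{n}(z) = z_{-}^{n} z_{+}^{n} z. \]
Note that \( |z_{\pm}| \) differs from \( |z| \) by at most \( k \), and that
\[ z_{-}^{-1}z_{+} = g^{2}, \qquad w_{n}(e) = e, \qquad w_{n}(z^{-1}) = w_{n}(z)^{-1}, \qquad
   w_{n}(z) = z_{-}^{n} z_{+}^{n+1} g^{-1}. \]
The first lemma shows that the length of \( w_{n}(z) \) is close to a multiple of \( n \).

\begin{lemma}
  \label{lem:length}
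  For all \( z \) and \( n \) we have \( |w_{n}(z)| \le n\lambda(z) + 3|z| + 2k \).  If \( \lambda(z) > 2k \), then also
  \[ |w_{n}(z)| \ge n\lambda(z) - 5|z| - 4k. \]
\end{lemma}

\begin{proof}
  The upper bound is immediate from \eqref{eq:powers}.  Write \( \lambda = \lambda(z) \) and assume \( \lambda > 2k \).
  Let \( J \) be the common part of the geodesics \( [v,z_{-}^{-n}v] \) and \( [v,z_{+}^{n}v] \), let \( \kappa \) be
  its length, and let \( J(i) \) be its vertex at distance \( i \) from \( v \).  Then
  \[ |w_{n}(z)| \ge |z_{-}^{n}z_{+}^{n}| - |z| = |z_{-}^{n}| + |z_{+}^{n}| - 2\kappa - |z|
     \ge n\lambda - 2\kappa - |z|, \]
  and it suffices to show that \( \kappa \le |z_{-}| + |z_{+}| \).

  Suppose not.  Since \( \kappa \le |z_{\pm}^{n}| \), both \( z_{-} \) and \( z_{+} \) are hyperbolic by
  \eqref{eq:powers}.  Let \( \rho \) be the larger of the distances from \( v \) to their axes.  By
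  \eqref{eq:displacement}, \( 2\rho + \lambda \le |z_{-}| + |z_{+}| < \kappa \).  Apart from an initial and a final
  segment of length at most \( \rho \), the geodesic \( [v,z_{+}^{n}v] \) runs along the axis of \( z_{+} \) in the
  direction of translation, and the same is true for \( z_{-}^{-1} \) and \( [v,z_{-}^{-n}v] \).  So the segment from
  \( J(\rho) \) to \( J(\rho+\lambda) \) lies on both axes, and both \( z_{+} \) and \( z_{-}^{-1} \) translate along it
  away from \( v \).  Therefore
  \[ g^{2}J(\rho) = z_{-}^{-1}z_{+}J(\rho) = z_{-}^{-1}J\bigl(\rho + \ell(z_{+})\bigr) = J(\rho+\lambda). \]
  But \( g^{2} \) changes distances from \( v \) by at most \( |g^{2}| = 2k \), contrary to \( \lambda > 2k \).
\end{proof}

These estimates are useful as long as \( |z| \) is controlled by \( \lambda(z) \).  The exceptional set is
\[ \cT = \bigl\{ z \in G : d(v,X_{z_{-}}) \ge 2k \text{ and } d(v,X_{z_{+}}) \ge 2k \bigr\}. \]

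\begin{lemma}
  \label{lem:exceptional}
  If \( z \notin \cT \), then \( |z| \le \lambda(z) + 5k \).  If \( z \in \cT \), then there is a vertex \( h \in L \)
  with \( d(v,h) = 2k \) such that \( X_{z_{-}} \) and \( X_{z_{+}} \) both lie in the half-tree
  \( H = \{ p : h \in [v,p] \} \).
\end{lemma}

\begin{proof}
  The first statement follows from \eqref{eq:displacement}.  Let \( z \in \cT \), and let \( h_{\pm} \) be the vertex at
  distance \( 2k \) from \( v \) on the geodesic from \( v \) to \( X_{z_{\pm}} \).  The geodesics
  \( [v,z_{\pm}v] \) and \( [v,z_{\pm}^{-1}v] \) begin with \( [v,h_{\pm}] \) and have length at least \( 4k \).  As
  \( d(z_{-}v,z_{+}v) = 2k \), the geodesics \( [v,z_{-}v] \) and \( [v,z_{+}v] \) agree for at least \( 3k \) steps.
  Thus \( h_{-} = h_{+} \); call this vertex \( h \).  The vertices \( z_{-}^{-1}v \) and
  \( z_{+}^{-1}v = g^{-2}z_{-}^{-1}v \) have different projections to \( L \), so the common part of the geodesics
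  joining them to \( v \) lies in \( L \).  In particular, \( h \in L \).
\end{proof}

Now suppose that \( D \) is a component of \( X \setminus L \) adjacent to \( v \), and that \( U \subseteq D \) is a
half-tree whose root is at distance \( r \) from \( v \).  Note that \( g^{j}D \subseteq D^{c} \) for \( j \ne 0 \).  Put
\[ \cS = \{ z \in G : zU \cap U \ne \varnothing \}, \qquad K = D^{c} \cup U, \qquad C = 4r + k. \]

\begin{lemma}
  \label{lem:directions}
  The sets \( \cT \) and \( \cS \) are disjoint.  If \( z \in \cT \), or if \( z \in \cS \) and \( |z| \ge C \), then
  \[ w_{n}(z)K \cap K \ne \varnothing \qquad \text{for all } n \ge 1. \]
\end{lemma}

\begin{proof}
  Since \( w_{n}(z)gp = z_{-}^{n}z_{+}^{n+1}p \), for the second statement it is enough to find a vertex \( p \) with
  \begin{equation}
    \label{eq:witness}
    gp \in D^{c} \qquad\text{and}\qquad z_{-}^{n}z_{+}^{n+1}p \in K.
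  \end{equation}

  Let \( z \in \cT \), and take \( H \) and \( h \) from Lemma \ref{lem:exceptional}.  Comparing projections to \( L \),
  we see that \( H \) is disjoint from \( g^{-1}D \), \( D \) and \( gD \).  By Lemma
  \ref{lem:half-trees}\eqref{item:inside},
  \[ zU = z_{-}(gU) \subseteq z_{-}H^{c} \subseteq H \subseteq D^{c}, \]
  so \( z \notin \cS \).  By the same lemma, \( p = z_{+}^{-n-1}h \) and \( z_{-}^{n}h \) both lie in \( H \), and
  \eqref{eq:witness} follows.

  Next let \( z \in \cS \) with \( |z| \ge C \), and let \( h \) now denote the root of \( U \).  The hypothesis and the
  conclusion are unchanged when \( z \) is replaced with \( z^{-1} \), because \( w_{n}(z^{-1}) = w_{n}(z)^{-1} \).  By
  Lemma \ref{lem:half-trees}\eqref{item:meets} we may therefore assume that \( zh \in U \).  We have
  \[ d(zh,z_{\pm}h) = d(h,g^{\pm 1}h) = 2r + k \le |z| - 2r \le d(zh,h), \]
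  so \( z_{\pm}h \in U \) by \eqref{eq:deep}.  Thus Lemma \ref{lem:half-trees}\eqref{item:positive} applies to
  \( z_{-} \) and to \( z_{+} \).  Either of its alternatives gives \( z_{-}^{n}h \in U \).  There are three cases.

  \smallskip
  \emph{Case 1: \( \langle z_{+} \rangle h \subseteq U \).}  Take \( p = z_{+}^{-n-1}h \).  Then
  \( gp \in gU \subseteq D^{c} \) and \( z_{-}^{n}z_{+}^{n+1}p = z_{-}^{n}h \in U \).

  \smallskip
  \emph{Case 2: \( z_{+}U \subseteq U \) and \( z_{-}U \subseteq U \).}  Here \( p = h \) satisfies \eqref{eq:witness}.

  \smallskip
  \emph{Case 3: \( z_{+} \) is hyperbolic with \( h \) on its axis, and \( \langle z_{-} \rangle h \subseteq U \).}  The
  vertices \( h, z_{+}^{-1}h, z_{+}^{-2}h, \dots \) lie in this order on a geodesic ray.  The first of them is outside
  the half-tree \( g^{-2}U \), while the second, \( z_{+}^{-1}h = g^{-2}z_{-}^{-1}h \), is inside.  Hence
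  \( p = z_{+}^{-n-1}h \) is in \( g^{-2}U \).  Then \( gp \in g^{-1}U \subseteq D^{c} \) and
  \( z_{-}^{n}z_{+}^{n+1}p = z_{-}^{n}h \in U \).
\end{proof}

\section{Automatic continuity for actions on trees}
\label{sec:trees}

Up to and including Theorem \ref{thm:locally-bounded} we assume that \( G \) contains two hyperbolic elements whose axes
have no common end.  Let \( g \) be one of them and let \( L \) be its axis.  A high power of the other element moves
\( L \) off itself, so some conjugate \( f \) of \( g \) has an axis \( L' \) disjoint from \( L \).  Let \( v \) be the
vertex of \( L \) closest to \( L' \), and let \( D \) be the component of \( X \setminus L \) containing \( L' \).

Let \( U_{0} \) be the component of \( X \setminus L' \) containing \( L \), and put \( U_{i} = f^{i}U_{0} \).  These
half-trees are pairwise disjoint, and \( U_{i} \subseteq D \) for \( i \ne 0 \).  The axis of
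\( g_{i} = f^{i}gf^{-i} \) lies in \( U_{i} \).  By Lemma \ref{lem:half-trees}\eqref{item:inside},
\( g_{i}U_{i}^{c} \subseteq U_{i} \), and so \( g_{j}g_{i}U_{i}^{c} \subseteq U_{j} \) for \( j \ne i \).  Set
\[ U = U_{1}, \qquad E = U_{2}, \qquad F = U_{3}, \]
and fix \( b, b_{1}, b_{2}, b_{3} \in G \) with
\[ bU^{c} \subseteq E \qquad\text{and}\qquad b_{i}U_{i}^{c} \subseteq F \quad (i = 1,2,3). \]
We use the notation of Section \ref{sec:calculations} for this choice of \( g \), \( v \), \( D \) and \( U \).  Observe
that \( K \) contains \( v \) and is disjoint from \( E \) and \( F \).

Call \( s \in G \) \emph{admissible} if \( sF^{c} \cap F^{c} = \varnothing \).  Then both \( s \) and \( s^{-1} \) map
\( F^{c} \) into \( F \).

\begin{lemma}
  \label{lem:admissible}
  If \( |t| \) is large enough, then one of the elements \( b_{i}tb_{i}^{-1} \), \( i = 1,2,3 \), is admissible.
\end{lemma}

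\begin{proof}
  Let \( h_{i} \) be the root of \( U_{i} \), and suppose \( |t| \ge 3d(v,h_{i}) \) for \( i = 1,2,3 \).  If
  \( tU_{i} \) meets \( U_{i} \), then \( t^{\epsilon}h_{i} \in U_{i} \) for some \( \epsilon = \pm 1 \).  Since
  \( d(t^{\epsilon}h_{i},t^{\epsilon}v) = d(v,h_{i}) \le d(t^{\epsilon}h_{i},h_{i}) \), we get
  \( t^{\epsilon}v \in U_{i} \) from \eqref{eq:deep}.  This can happen for at most two values of \( i \).  For a
  remaining value, \( b_{i}tb_{i}^{-1} \) moves \( b_{i}U_{i} \) off itself, and \( b_{i}U_{i} \supseteq F^{c} \).
\end{proof}

Put \( M = 2(C+k) \).  To an admissible \( s \) with \( |s| > M \) we associate the integer \( n \) and the map
\( u_{s} : G \to G \) given by
\[ n = \left\lfloor \frac{|s|}{M + 1/2} \right\rfloor, \qquad u_{s}(z) = b^{-1}s\,w_{n}(z)\,b. \]
Thus \( u_{s}(e) = b^{-1}sb \) and
\begin{equation}
  \label{eq:size-of-s}
  (M + \tfrac12)n \le |s| \le (M + \tfrac12)n + M + 1.
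\end{equation}

\begin{lemma}
  \label{lem:key}
  There is \( N_{0} \) such that for every admissible \( s \) with \( |s| \ge N_{0} \)
  \begin{enumerate}[(i)]
  \item\label{item:growth} \( |u_{s}(z)| > |z| \) for all \( z \notin \cT \);
  \item\label{item:trap} \( u_{s}(\cT \cup \cS) \subseteq \cS \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The constants \( k \), \( C \), \( M \) and \( |b| \) do not depend on \( s \), and \( n \to \infty \) as
  \( |s| \to \infty \).

  \eqref{item:growth} Let \( z \notin \cT \) and \( \lambda = \lambda(z) \), so that \( |z| \le \lambda + 5k \) by Lemma
  \ref{lem:exceptional}.  Since \( \lambda \) is an \emph{integer}, either \( \lambda \le M \) or
  \( \lambda \ge M + 1 \).  In the first case Lemma \ref{lem:length} and \eqref{eq:size-of-s} give
  \[ |u_{s}(z)| - |z| \ge |s| - |w_{n}(z)| - 2|b| - |z| \ge \frac{n}{2} - 4(M+5k) - 2k - 2|b|. \]
  In the second case \( \lambda > 2k \), and they give
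  \begin{align*}
    |u_{s}(z)| - |z| &\ge |w_{n}(z)| - |s| - 2|b| - |z| \\
                     &\ge n(\lambda - M - \tfrac12) - 6|z| - 4k - M - 1 - 2|b| \\
                     &\ge (n-6)(\lambda - M - \tfrac12) - 7M - 34k - 4 - 2|b|.
  \end{align*}
  As \( \lambda - M - \frac12 \ge \frac12 \) in this case, both lower bounds are positive once \( n \) exceeds a
  constant independent of \( z \).

  \eqref{item:trap} Suppose that \( u_{s}(z) \notin \cS \), that is, \( u_{s}(z)U \subseteq U^{c} \).  Then
  \( s\,w_{n}(z) \) maps \( bU \) into \( bU^{c} \).  Since \( bU^{c} \subseteq E \) and \( bU \supseteq E^{c} \), we
  obtain
  \begin{equation}
    \label{eq:into-E}
    s\,w_{n}(z)E^{c} \subseteq E.
  \end{equation}
  Now \( K \subseteq E^{c} \) and \( s^{-1}E \subseteq s^{-1}F^{c} \subseteq F \), so \( w_{n}(z)K \subseteq F \), which
  is disjoint from \( K \).  If \( z \in \cT \cup \cS \), Lemma \ref{lem:directions} leaves only the possibility
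  \( |z| < C \).  In that case
  \[ |w_{n}(z)| \le n(|z_{-}| + |z_{+}|) + |z| \le Mn + C. \]
  On the other hand, \( sv \in F \), while \( s\,w_{n}(z)v \in E \) by \eqref{eq:into-E}.  The geodesic between these
  two vertices passes through the root \( h_{3} \) of \( F \), and hence
  \[ |w_{n}(z)| \ge d(sv,h_{3}) \ge |s| - d(v,h_{3}) \ge Mn + \frac{n}{2} - d(v,h_{3}). \]
  For large \( n \) the last two displays contradict each other.
\end{proof}

\begin{theorem}
  \label{thm:locally-bounded}
  If in addition \( G \) is \v{C}ech-complete, then the function \( |\cdot| \) is bounded on some neighbourhood of
  \( e \).
\end{theorem}

\begin{proof}
  Assume that it is unbounded on every neighbourhood of \( e \).  By Lemma \ref{lem:admissible}, every neighbourhood of
  \( e \) contains an admissible \( s \) with \( |s| \ge N_{0} \).  The corresponding maps \( u_{s} \) are continuous
  and \( u_{s}(e) = b^{-1}sb \).  So Lemma \ref{lem:systems} provides such elements \( s_{m} \), together with
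  \( x_{m} \in G \), for which
  \[ x_{m} = u_{s_{m}}(x_{m+1}) \qquad (m \ge 1). \]
  If \( x_{j} \in \cT \), then \( x_{m} \in \cS \) for all \( m < j \) by Lemma \ref{lem:key}\eqref{item:trap}.  Since
  \( \cS \) and \( \cT \) are disjoint, at most one \( x_{j} \) belongs to \( \cT \).  By Lemma
  \ref{lem:key}\eqref{item:growth} we then have \( |x_{m}| > |x_{m+1}| \) for all large \( m \), which is impossible for
  non-negative integers.
\end{proof}

The passage from boundedness to open stabilizers is similar to the treatment of Borel actions in
\cite[Section 3.1]{Ros11}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  A group that fixes no vertex and no end contains hyperbolic elements, and the union of their axes is the unique
  minimal invariant subtree.  Moreover, either this subtree is a line, or two of the axes have no common end (see
  \cite[Section 2]{Ros11} and \cite{CM87}).  The case of a line is Lemma \ref{lem:line}.

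  In the other case Theorem \ref{thm:locally-bounded} gives a neighbourhood \( V \) of \( e \) and an integer \( N \)
  with \( |t| \le N \) for all \( t \in V \).  Let \( q \) lie on the axis of a hyperbolic element \( y \).  Choose
  \( j \) so large that \( q \) lies on \( [y^{-j}v,y^{j}v] \) at distance greater than \( N \) from both endpoints.
  The set
  \[ W = \{ t \in G : t^{N+1} \in V \} \cap y^{j}Vy^{-j} \cap y^{-j}Vy^{j} \]
  is a neighbourhood of \( e \).  Every \( t \in W \) is elliptic, because \( (N+1)\ell(t) \le |t^{N+1}| \le N \).  It
  moves each of \( y^{\pm j}v \) by at most \( N \), so by \eqref{eq:displacement} it fixes a vertex within distance
  \( N/2 \) of each of them.  The geodesic between these two fixed vertices passes through \( q \).  Thus \( W \) fixes
  \( q \), and the stabilizer of \( q \) is open.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
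  \eqref{item:amalgam} In both cases \( G \) acts minimally on the Bass--Serre tree, and the subgroups in question are
  stabilizers of vertices and edges.  Every vertex stabilizer moves each of the adjacent edges, so no end and no vertex
  is fixed by \( G \).  Theorem \ref{thm:main} applies.

  \eqref{item:amplitude} If \( G \) fixes a vertex, then \( \ell = 0 \).  If \( G \) fixes an end, the signed shift
  towards that end is a homomorphism \( \chi : G \to \mathbb{Z} \) with \( \ell = |\chi| \), and its kernel is open by
  Lemma \ref{lem:line}.  Otherwise some vertex \( q \) has an open stabilizer, and we use the formula
  \( \ell(y) = \max\{0,\, d(q,y^{2}q) - d(q,yq)\} \).

  \eqref{item:free-product} The free product acts on a tree with trivial edge stabilizers, in which every non-trivial
  vertex stabilizer is a conjugate of a factor.  Suppose the image of \( \phi \) is not conjugate into a factor, so that
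  \( G \) fixes no vertex.  If \( G \) fixes no end, then \( \ker\phi \), being the stabilizer of every edge, is open by
  Theorem \ref{thm:main}.  If \( G \) fixes an end, then each element of the open subgroup \( \ker\chi \) fixes a ray,
  and therefore belongs to \( \ker\phi \).
\end{proof}

\begin{remark}
  Theorem \ref{thm:main} also applies to non-discrete targets.  If \( X \) is a regular tree of any degree at least
  three, then a homomorphism from a \v{C}ech-complete group to \( \mathrm{Aut}(X) \) whose image acts minimally and
  without a fixed end is continuous for the topology of pointwise convergence.  For example, every homomorphism from a
  \v{C}ech-complete group onto \( \mathrm{PSL}_{2}(\mathbb{Q}_{p}) \) is continuous.
\end{remark}

\section{Automatic boundedness for actions on hyperbolic spaces}
\label{sec:hyperbolic}

In this section \( G \) acts by isometries on a metric space \( X \) which is \( \delta \)-hyperbolic, in the sense that
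Gromov products satisfy \( (p|r)_{v} \ge \min\{ (p|q)_{v}, (q|r)_{v} \} - \delta \) for all \( p,q,r,v \in X \).  Fix
\( v \in X \) and put \( |x| = d(v,xv) \).  An element \( g \) is \emph{loxodromic} if \( \lim_{n} |g^{n}|/n > 0 \).
The notation of the previous two sections is no longer in force.

\begin{definition}
  \label{def:incompatible}
  For \( a,b \in G \) let
  \[ \Omega(a,b) = \sup_{x \in G} \bigl|\, |axb| + |x| - |ax| - |xb| \,\bigr|. \]
  Two loxodromic elements \( g,h \) are \emph{incompatible} if \( \sup_{m,k \in \mathbb{Z}} \Omega(h^{m},g^{k}) \) is
  finite.
\end{definition}

In a tree, \( \Omega(a,b)/2 \) is the greatest length of an overlap between \( [v,av] \) and a translate of
\( [v,bv] \).  In any space, the triangle inequality and telescoping give
\begin{equation}
  \label{eq:omega}
  \Omega(a,b) \le 2\min\{|a|,|b|\}, \quad \Omega(aa',b) \le \Omega(a,b) + \Omega(a',b), \quad
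  \Omega(a,bb') \le \Omega(a,b) + \Omega(a,b').
\end{equation}

The \emph{defect} of a formal product \( x_{1} \cdot \ldots \cdot x_{j} \) is
\( \sum_{i} |x_{i}| - |x_{1} \cdots x_{j}| \).  For two factors we denote it by
\[ c(x,y) = |x| + |y| - |xy| = 2\,(x^{-1}v|yv)_{v} = c(y^{-1},x^{-1}). \]
The following local-to-global lemma is standard.  We refer to its second statement as \emph{gluing along \( y \)}.

\begin{lemma}
  \label{lem:gluing}
  If \( c(x,y) + c(y,z) + 2\delta < 2|y| \), then \( c(x,yz) \le c(x,y) + 2\delta \).  Consequently, if formal products
  \( \mathbf{x} \cdot y \) and \( y \cdot \mathbf{z} \) have defects \( d_{1} \) and \( d_{2} \) with
  \( d_{1} + d_{2} + 2\delta < 2|y| \), then the defect of \( \mathbf{x} \cdot y \cdot \mathbf{z} \) is at most
  \( d_{1} + d_{2} + 2\delta \).
\end{lemma}

\begin{proof}
  We have \( (yv|yzv)_{v} = |y| - c(y,z)/2 > (x^{-1}v|yv)_{v} + \delta \), so hyperbolicity forces
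  \( (x^{-1}v|yzv)_{v} \le (x^{-1}v|yv)_{v} + \delta \).  For the second statement let \( x \) and \( z \) be the values
  of \( \mathbf{x} \) and \( \mathbf{z} \).  Then \( c(x,y) \le d_{1} \), \( c(y,z) \le d_{2} \), and the defect in
  question equals \( d_{1} + d_{2} + c(x,yz) - c(x,y) \).
\end{proof}

With incompatible elements at hand, we can find words that increase the length of every element, with no exceptional
set.

\begin{lemma}
  \label{lem:expanding}
  For every \( C \) the following holds for all sufficiently large \( \Lambda \).  Suppose that \( |a| \) and \( |b| \)
  are within \( C \) of \( \Lambda \), that \( c(a,a), c(b,b) \le C \), and that \( \Omega(b^{m},a^{k}) \le C \) for
  \( |m|,|k| \le 4 \).  Then
  \[ |x a^{4} x^{-1} b^{4} x| \ge |x| + 1 \qquad \text{for all } x \in G. \]
\end{lemma}

\begin{proof}
  We write \( O(1) \) for quantities bounded in terms of \( C \) and \( \delta \).  By induction, Lemma
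  \ref{lem:gluing} gives \( c(a,a^{j}) \le c(a,a) + 2\delta \) for all \( j \ge 1 \), and similarly for \( b \).  Thus
  \begin{equation}
    \label{eq:increments}
    |a^{j+1}| = |a^{j}| + \Lambda + O(1), \qquad |b^{j+1}| = |b^{j}| + \Lambda + O(1) \qquad (j \ge 0).
  \end{equation}
  Write \( x = b^{m}ya^{k} \), where \( |y| \) is within \( 1 \) of the infimum of lengths in the double coset
  \( \langle b \rangle x \langle a \rangle \).  Then \( c(y,a^{\pm 1}) \le |a| + 1 \), and Lemma \ref{lem:gluing} yields
  \( c(y,a^{j}) \le \Lambda + O(1) \) for all \( j \in \mathbb{Z} \).  In the same way
  \( c(b^{i},y) \le \Lambda + O(1) \) for all \( i \in \mathbb{Z} \).  For \( |i|,|j| \le 4 \) the bound on \( \Omega \)
  now gives
  \[ |b^{i}ya^{j}| \ge |b^{i}y| + |ya^{j}| - |y| - C \ge |b^{i}| + |y| + |a^{j}| - 2\Lambda - O(1). \]
  So the product \( b^{i} \cdot y \cdot a^{j} \) and its inverse \( a^{-j} \cdot y^{-1} \cdot b^{-i} \) have defect at
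  most \( 2\Lambda + O(1) \).

  Let \( m = m' + m'' \), where \( m'' \) has the sign of \( m \) and \( |m''| = \min\{|m|,4\} \), and split
  \( k = k' + k'' \) likewise.  Then
  \[ x a^{4} x^{-1} b^{4} x = b^{m'} \cdot b^{m''} \cdot y \cdot a^{4} \cdot y^{-1} \cdot b^{4} \cdot y \cdot a^{k''}
     \cdot a^{k'}. \]
  The elements \( a^{\pm 4} \) and \( b^{\pm 4} \) have length \( 4\Lambda + O(1) \), so we may glue along them as long
  as the resulting defect is at most \( 6\Lambda + O(1) \).  Gluing along \( a^{4} \) and \( b^{4} \) shows that the
  seven inner factors have defect at most \( 6\Lambda + O(1) \).  If \( m' \ne 0 \), then \( m'' = \pm 4 \) and
  \( c(b^{m'},b^{m''}) = O(1) \) by \eqref{eq:increments}, so we can also glue along \( b^{m''} \); the same goes for
  \( a^{k''} \) if \( k' \ne 0 \).  Hence the whole product has defect at most \( 6\Lambda + O(1) \).  The lengths of
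  its factors add up to at least \( |x| + 8\Lambda - O(1) \), and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
  Let \( g,h \) be loxodromic with \( \Omega(h^{m},g^{k}) \le \kappa \) for all \( m,k \), and assume that
  \( |\cdot| \) is unbounded on every neighbourhood of \( e \).  We shall find elements \( a \) and \( b \) arbitrarily
  close to \( e \) that satisfy the hypotheses of Lemma \ref{lem:expanding}.

  Taking \( x = e \) in the definition of \( \Omega \), we see that \( c(h^{m},g^{k}) \) and \( c(g^{k},h^{m}) \) are at
  most \( \kappa \).  Choose \( j \) such that \( g^{j} \), \( g^{2j} \), \( h^{j} \), \( h^{2j} \) have length greater
  than \( \kappa + \delta \), and put
  \[ g_{i} = h^{ij}gh^{-ij}, \qquad h_{i} = g^{ij}hg^{-ij} \qquad (i = 0,1,2). \]
  For \( i \ne i' \), gluing along \( h^{(i'-i)j} \) shows that \( c(g_{i}^{k},g_{i'}^{m}) \) is bounded independently
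  of \( k \) and \( m \).  The same holds for the elements \( h_{i} \).  Let \( R - 2\delta \) be a common bound.  By
  hyperbolicity, for any \( t \in G \) there is at most one \( i \) with \( \sup_{k} c(g_{i}^{k},t) > R \), and likewise
  for \( h_{i} \).  Applying this to \( t \) and \( t^{-1} \), we find indices \( i \) and \( i' \), depending on
  \( t \), such that
  \begin{equation}
    \label{eq:transverse}
    c(g_{i}^{k},t^{\pm 1}) \le R \quad\text{and}\quad c(h_{i'}^{k},t^{\pm 1}) \le R
    \qquad \text{for all } k \in \mathbb{Z}.
  \end{equation}

  Next we claim that for some \( N \) every neighbourhood of \( e \) contains an element \( t \) with
  \begin{equation}
    \label{eq:moderate}
    4(R+2\delta) < |t| \le N.
  \end{equation}
  By Baire's theorem the closure of \( \{ x : |x| \le N_{1} \} \) has an interior point for some \( N_{1} \), so the
  closure of \( P = \{ x : |x| \le 2N_{1} \} \) is a neighbourhood of \( e \).  Fix \( s \) in this closure with
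  \( |s| > 4(R+2\delta) + 2N_{1} \).  The elements \( t = x^{-1}s \), \( x \in P \), come arbitrarily close to \( e \)
  and satisfy \eqref{eq:moderate} with \( N = |s| + 2N_{1} \).

  Let \( \Lambda \) be large.  For \( i = 0,1,2 \) choose a power \( \gamma_{i} \) of \( g_{i} \) and a power
  \( \eta_{i} \) of \( h_{i} \) whose lengths differ from \( \Lambda/2 \) by at most \( |g_{i}| \) and \( |h_{i}| \),
  respectively.  Given \( t \) satisfying \eqref{eq:moderate}, take \( i,i' \) as in \eqref{eq:transverse} and set
  \[ a = \gamma_{i}\, t\, \gamma_{i}^{-1} t^{-1}, \qquad b = \eta_{i'}\, t\, \eta_{i'}^{-1} t^{-1}. \]
  Written out in these factors, \( a^{2} \) and \( b^{2} \) are products of eight elements of length greater than
  \( 4(R+2\delta) \), any two consecutive ones having defect at most \( R \).  By repeated gluing, each of the two
  products has defect at most \( 7(R+2\delta) \).  It follows that \( c(a,a) \), \( c(b,b) \), \( |a| - \Lambda \) and
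  \( |b| - \Lambda \) are bounded independently of \( \Lambda \) and \( t \).  By \eqref{eq:omega}, so are the numbers
  \( \Omega(\eta_{i'}^{\pm 1},\gamma_{i}^{\pm 1}) \), and since \( |t| \le N \), so are the numbers
  \( \Omega(b^{m},a^{k}) \) for \( |m|,|k| \le 4 \).

  We can therefore fix \( \Lambda \) so that Lemma \ref{lem:expanding} applies for all such \( t \).  The continuous
  maps \( u_{t}(x) = xa^{4}x^{-1}b^{4}x \) increase all lengths by at least \( 1 \).  The six elements
  \( \gamma_{i}, \eta_{i} \) being fixed, \( u_{t}(e) = a^{4}b^{4} \) tends to \( e \) as \( t \) does.  Lemma
  \ref{lem:systems} now produces a sequence with \( |x_{m}| \ge |x_{m+1}| + 1 \) for all \( m \), a contradiction.
\end{proof}

\begin{remark}
  \label{rem:acylindrical}
  Let \( X \) be geodesic.  By stability of quasi-geodesics, \( g \) and \( h \) are incompatible exactly when
  \( g \not\sim h \) and \( g \not\sim h^{-1} \) in the notation of \cite{BF02}.  By \cite[Proposition 2]{BF02} such a
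  pair exists as soon as there are independent loxodromic elements with \( g_{1} \not\sim g_{2} \), and by
  \cite[Proposition 6]{BF02} this is the case for every non-elementary acylindrical action.

  Theorem \ref{thm:bogopolski-corson} for a \v{C}ech-complete \( G \) can now be deduced as follows.  Suppose that
  \( \phi(f) \) is loxodromic for some \( f \in G \).  By \cite[Theorem 1.1]{Osi16}, \( \phi(G) \) is either virtually
  cyclic or non-elementary.  In the first case it maps onto \( \mathbb{Z} \) or the infinite dihedral group with finite
  kernel, and Lemma \ref{lem:line} applies.  In the second case Theorem \ref{thm:hyperbolic} gives a neighbourhood
  \( V \) of \( e \) with bounded orbits, and \( V \cap f^{j}Vf^{-j} \) has finite image for large \( j \) by
  acylindricity.  The smallest of the images of neighbourhoods of \( e \) is then a finite normal subgroup of
  \( \phi(G) \) with open preimage.
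\end{remark}

\begin{remark}
  \label{rem:sharp}
  Extend the \( p \)-adic valuation of \( \mathbb{Q} \) to a real-valued valuation of \( \mathbb{C} \).  The connected
  Lie group \( \mathrm{SL}_{2}(\mathbb{C}) \) acts on the associated \( \mathbb{R} \)-tree, and it contains hyperbolic
  elements whose axes have no common end.  The diagonal matrices with eigenvalues \( (1+p^{-j})^{\pm 1} \) converge to
  the identity, yet they have translation length \( 2j \).  So Theorem \ref{thm:main} fails for
  \( \mathbb{R} \)-trees, and in Theorem \ref{thm:hyperbolic} it is not enough to assume that the action is
  non-elementary.  We do not know whether the conclusion of Theorem \ref{thm:hyperbolic} holds for every non-elementary
  action in which the translation lengths of loxodromic elements are bounded away from zero.
\end{remark}

\begin{thebibliography}{Dud61}

\bibitem[Alp82]{Alp82}
R.~Alperin, \emph{Locally compact groups acting on trees}, Pacific J. Math. \textbf{100} (1982), 23--32.

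\bibitem[BC22]{BC22}
O.~Bogopolski and S.~M. Corson, \emph{Abstract homomorphisms from some topological groups to acylindrically hyperbolic
  groups}, Math. Ann. \textbf{384} (2022), 1017--1055.

\bibitem[BF02]{BF02}
M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. \textbf{6}
(2002), 69--89.

\bibitem[CM87]{CM87}
M.~Culler and J.~W. Morgan, \emph{Group actions on \( \mathbb{R} \)-trees}, Proc. London Math. Soc. (3) \textbf{55}
(1987), 571--604.

\bibitem[Dud61]{Dud61}
R.~M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. \textbf{28} (1961), 587--594.

\bibitem[Eng89]{Eng89}
R.~Engelking, \emph{General topology}, second ed., Heldermann, Berlin, 1989.

\bibitem[Hig52]{Hig52}
G.~Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. \textbf{27}
(1952), 73--81.

\bibitem[MN76]{MN76}
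S.~A. Morris and P.~Nickolas, \emph{Locally compact group topologies on an algebraic free product of groups}, J. Algebra
\textbf{38} (1976), 393--397.

\bibitem[Osi16]{Osi16}
D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem[Ros11]{Ros11}
C.~Rosendal, \emph{Completely metrisable groups acting on trees}, J. Symbolic Logic \textbf{76} (2011), 1005--1022;
arXiv:1009.6208.

\bibitem[Ser80]{Ser80}
J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem[Slu13]{Slu13}
K.~Slutsky, \emph{Automatic continuity for homomorphisms into free products}, J. Symbolic Logic \textbf{78} (2013),
1288--1306; arXiv:1212.1596.

\end{thebibliography}

\end{document}
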